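# Zeros of Fekete polynomials on the unit circle: error term, short arcs, all discriminants, and the constant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $D\neq1$ be a fundamental discriminant, let $q=|D|$, and let $\chi$ be the associated real primitive character modulo $q$. Put
$$f_D(z)=\sum_{a=1}^{q-1}\chi(a)z^a,$$
and let $\mathcal N_D$ be the number of zeros of $f_D$ on $|z|=1$. When $q=p$ is an odd prime we write $f_p$ and $\mathcal N_p$. Zeros are counted with multiplicity, and implied constants are absolute unless indicated.

**Previous results.** Conrey, Granville, Poonen and Soundararajan [CGPS] proved that
$$\mathcal N_p\sim\kappa_0p,\qquad 0.500668<\kappa_0<0.500813.\tag{1}$$
They gave no error term, and they asked for a practical way to find $\kappa_0$.

Later work has concentrated on the values of $f_p$. Klurman, Lamzouri and Munsch [KLM] proved convergence to a random process and determined the Mahler measure; see [Mo, BKS] for extensions. Iggidr [I] sharpened the large-value theorem of [CGPS]. For composite moduli, [MNT] studies cyclotomic factors of $f_D$, and [CMNT, Appendix A] gives lower bounds for the number of unimodular zeros for principal characters. To my knowledge, (1) is still the best result on $\mathcal N_p$, and no asymptotic formula is known for general $D$.

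**New results.** We improve (1) in its error term, range, constant and generality.

**Theorem 1.** If $\sqrt p\,(\log p)^4\le H\le p$, then every arc of the unit circle of length $2\pi H/p$ contains
$$\kappa_0H+O\!\left(\frac{H}{\log(H/\sqrt p)}\right)$$
zeros of $f_p$. In particular,
$$\mathcal N_p=\kappa_0p+O(p/\log p).$$

**Theorem 2.** We have $0.5006725<\kappa_0<0.5006730$.

This interval is 290 times shorter than the one in (1). It determines six decimals of $\kappa_0$ instead of three.

Throughout, the letter $Y$ denotes independent uniform signs. For an integer $q\ge1$, choose $K$ uniformly modulo $q$, independently of $Y$, and define
$$\kappa(q)=1-\frac{\varphi(q)}q+\mathbb E\,\#\Big\{x\in[0,1):\sum_{(K+j,q)=1}\frac{Y_j}{x-j}=0\Big\}.$$
This depends only on the primes dividing $q$. We shall see that $\kappa(1)=\kappa_0$.

**Theorem 3.** Let $r>1$ be an odd divisor of $q=|D|$. Suppose that $r$ is prime, or that all its prime factors exceed $(\log r)^{40}$. Then
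$$\frac{\mathcal N_D}{q}=\kappa(q)+O\Big(\frac1{\log r}\Big)=\kappa(q/r)+O\Big(\frac1{\log r}\Big).$$

Theorem 3 has the following consequences.

* The largest prime factor of $q$ is $\gg\log q$. Hence $\mathcal N_D=\kappa(q)q+O(q/\log\log q)$ for **every** $D$.
* For almost all $D$ the error is $O(q/\log q)$. Indeed, for $q\le X$, the sum of $\log\ell$ over primes $\ell\mid q$ with $\ell\le(\log X)^{40}$ has mean $O(\log\log X)$.
* Rescaling gives $\kappa(4)=\kappa(8)=(1+\kappa_0)/2$. So for $|D|=4p$ or $8p$ the limiting proportion is $0.750336\ldots$.

I do not obtain a power saving, and I do not claim that these error terms have the true order.

**Method and credit.** The interpolation formula, the random model and the convexity used in §5 come from [CGPS]. That paper keeps about $\log p$ neighbouring Legendre symbols and discards the rest, whose contribution has typical size $(\log p)^{-1/2}$. We keep that contribution and determine its joint law with the nearby symbols at resolution $1/\log p$.

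Polynomial approximation of this kind is familiar from pseudorandomness [DGJSV]. Using different truncation degrees on different blocks is borrowed from the Brun–Hooley sieve and from moment bounds for $\zeta$, as in [H]. Lemma 5 is a quantitative argument of Rice–Bulinskaya type. It replaces convexity, which is unavailable for composite moduli.

**Quoted results.** Besides standard facts on Gauss sums, we use two theorems. Write $e(u)=e^{2\pi iu}$.

**(W)** (Weil; see [S, Chapter II].) Let $\ell$ be an odd prime and $S$ a nonempty set of integers that are distinct modulo $\ell$. For every integer $a$,
$$\Big|\sum_{K\bmod\ell}e(aK/\ell)\prod_{j\in S}\Big(\frac{K+j}\ell\Big)\Big|\le|S|\sqrt\ell .$$
By completion, the sum of the product over any interval of length at most $\ell$ is $O(|S|\sqrt\ell\log\ell)$.

**(MV)** (Montgomery–Vaughan [MV].) For positive integers $q,h,k$, and $\rho=\varphi(q)/q$,
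$$\frac1q\sum_{K\bmod q}\big(\#\{1\le j\le h:(K+j,q)=1\}-h\rho\big)^{2k}\ll_k(h\rho)^k+h\rho .$$

## 2. Functions with regularly distributed poles

Let $b\ge1$ be an integer, $\Gamma\subset b^{-1}\mathbb Z$, and $R\ge4$. Call $\Gamma$ **$R$-regular** if, for all $y\ge R$,
$$|\Gamma\cap[-y,y]|\le8y,\qquad|\Gamma\cap(y,4y]|\ge y/4,\qquad|\Gamma\cap[-4y,-y)|\ge y/4 .$$
For example, $\mathbb Z$ is $4$-regular. The letter $\gamma$ always runs over $\Gamma$. For $z\ge y\ge R$, partial summation gives
$$\sum_{|\gamma|>y}\frac1{\gamma^{2}}\le\frac{16}y,\qquad\sum_{y<|\gamma|\le z}\frac1{|\gamma|}\le8+8\log\frac zy.\tag{2}$$

A **$\Gamma$-function** is a meromorphic function $G$, real on the real axis, such that
$$G'(z)=-\sum_\gamma\frac{c_\gamma}{(z-\gamma)^2},\qquad c_\gamma\in\{0,1,-1\}.$$
Let $Z(G)$ be its number of zeros in $[0,1)$. The series
$$G_\Gamma(z)=\sum_\gamma\frac{Y_\gamma}{z-\gamma}$$
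converges almost surely to a $\Gamma$-function.

**Lemma 4.** Let $\Gamma$ be $R$-regular, and let $G$ be a $\Gamma$-function with $c_{\gamma_0}\ne0$ for some $|\gamma_0|\le4R$. Then $Z(G)\le C_0R\log(bR)$, with $C_0$ absolute.

*Proof.* The polynomial $Q(z)=\prod_{|\gamma|\le20R}(z-\gamma)^2$ has degree at most $320R$. On $|z-\gamma_0|\le10R$, the function $QG'$ is holomorphic and bounded by $R^{O(R)}$. At $\gamma_0$ its modulus is at least $b^{-320R}$.

By Jensen's formula, $QG'$ has $O(R\log(bR))$ zeros in the disc $|z-\gamma_0|\le5R$, which contains $[0,1]$. The poles of $G$ cut $[0,1]$ into at most $8R+1$ intervals. Apply Rolle's theorem on each. ∎

To measure the stability of $Z(G)$, put
$$d(G)=\min\Big\{|G(0)|,\ |G(1)|,\ \min_{0\le x\le1}\max(|G(x)|,|G'(x)|)\Big\},$$
where values at poles are infinite. For $E$ real analytic on $[0,1]$, put $\|E\|=\max_{[0,1]}\max(|E|,|E'|)$. Then
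$$|d(G+E)-d(G)|\le\|E\|,\qquad\text{and}\qquad\|E\|<d(G)\ \Longrightarrow\ Z(G+E)=Z(G).\tag{3}$$
For the implication, note that the zeros in $[0,1]$ of $G+sE$, $0\le s\le1$, remain simple and stay away from the endpoints and the poles.

**Lemma 5.** If $\Gamma$ is $R$-regular, then $\mathbb P(d(G_\Gamma)\le\eta)\ll R^4\eta$ for all $\eta>0$.

*Proof.* We may assume $\eta\le1$. Write $G_\Gamma=h+T$, where $h$ contains the terms with $|\gamma|\le R$, and condition on $h$. By (2), $|T'|,|T''|\le C$ on $[0,1]$, with $C$ absolute.

Fix $x\in[0,1]$. The characteristic function of $(T(x),T'(x))$ is
$$\prod_{|\gamma|>R}\cos\Big(\frac s{x-\gamma}+\frac{-t}{(x-\gamma)^2}\Big).$$
Put $y=2(|s|+|t|^{1/2})$, and suppose $y\ge R$. On one of the intervals $(y,4y]$ and $[-4y,-y)$, the two summands in the argument do not have opposite signs. There $y/2\le|x-\gamma|\le5y$, so the argument has modulus between $1/400$ and $1$. The product therefore has modulus at most $\cos(1/400)^{y/4}$.

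It follows that its modulus has integral $O(R^3)$ over $\mathbb R^2$. So $(T(x),T'(x))$ has a density bounded by $O(R^3)$. Taking $t=0$ shows in the same way that $T(x)$ has a density bounded by $O(R)$. This deals with $G_\Gamma(0)$ and $G_\Gamma(1)$.

If $|G_\Gamma'(x)|\le\eta$, then $|h'(x)|\le C+1$. Cut $[0,1]$ at the multiples of $\eta$. If $h\not\equiv0$, cut it also at all solutions of $h'(x)=k\eta$ with $k\in\mathbb Z$ and $|k\eta|\le C+2$. Since $h'$ is a rational function of degree at most $16R$, there are $O(R/\eta)$ pieces.

A piece meeting $\{|h'|\le C+1\}$ contains no pole, and $h'$ varies by at most $\eta$ on it. So $G_\Gamma'$ varies by $O(\eta)$ on it. If $|G_\Gamma|,|G_\Gamma'|\le\eta$ at some point of the piece, then both are $O(\eta)$ at its midpoint. That event has probability $O(R^3\eta^2)$. Sum over the pieces. ∎

## 3. A comparison theorem

Write $d_{TV}$ for the total variation distance between laws.

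**Proposition 6.** Let $L$ be sufficiently large, $N=L^6$, and let $\Gamma$ be $R$-regular. Let $(X_\gamma)_{|\gamma|\le N}$ be random signs such that
$$\Big|\mathbb E\prod_{\gamma\in S}X_\gamma\Big|\le e^{-L}\qquad\text{for every nonempty }S.\tag{4}$$
Let $G$ be a random $\Gamma$-function on the same probability space. Let $\beta$ be the probability that the following condition fails:

$(*)$ We have $c_\gamma=X_\gamma$ for $|\gamma|\le N$, and the function $G(x)-\sum_{|\gamma|\le N}X_\gamma/(x-\gamma)$ has modulus at most $1/L$ at $x=0$.

Then
$$d_{TV}\big(Z(G),Z(G_\Gamma)\big)\ll R^4/L+\beta.$$

*Proof.* Put $J=\lfloor L/1000\rfloor$. We may assume $4R\le J$, since the claim is otherwise trivial. Define
$$\tau_X=-\sum_{J<|\gamma|\le N}\frac{X_\gamma}\gamma,\qquad F_X(x)=\sum_{|\gamma|\le J}\frac{X_\gamma}{x-\gamma}+\tau_X,$$
and define $\tau_Y,F_Y$ likewise. For a sign pattern $\delta$ on $\Gamma\cap[-J,J]$, let $1_\delta$ be its indicator. There are at most $2^{8J}$ patterns.

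**Step 1: characteristic functions.** We claim that for $|t|\le J$,
$$\sum_\delta\big|\mathbb E\,1_\delta(X)e^{it\tau_X}-\mathbb E\,1_\delta(Y)e^{it\tau_Y}\big|\ll2^{-J}.\tag{5}$$

For a polynomial $P$ in the signs, let $\|P\|_1$ be the sum of the moduli of its coefficients. This norm is submultiplicative, and $\|1_\delta\|_1=1$. By (4),
$$|\mathbb EP(X)-\mathbb EP(Y)|\le e^{-L}\|P\|_1.\tag{6}$$

Put $N_k=J\,2^{4^k-1}$ for $k\geq0$, and use only those $k$ with $N_k<N$. These satisfy $4^k\ll\log L$, so $2^k\le J$. Write $t\tau=\sum_kU_k$, where the linear form $U_k$ contains the terms with $N_k<|\gamma|\le N_{k+1}$. By (2),
$$\|U_k\|_1\le25J4^k,\qquad v_k:=\mathbb E\,U_k(Y)^2\le32J\,2^{-4^k}.$$

Let $n_k=2\lceil50J2^{-k}\rceil$. This is even, and $100J2^{-k}\le n_k\le102J2^{-k}$. Define the polynomials
$$P_k=\sum_{j<n_k}\frac{(iU_k)^j}{j!},\qquad W_k=\frac{U_k^{n_k}}{n_k!},\qquad P=\prod_kP_k,\qquad W=\prod_k(1+W_k)-1 .$$
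Taylor's theorem gives $|e^{iU_k}-P_k|\le W_k$. Hence $|e^{it\tau}-P|\le W$ at every sign vector.

The even moments of a weighted sum of independent signs are at most the Gaussian moments. Therefore
$$\mathbb EW_k(Y)\le\frac{(v_k/2)^{n_k/2}}{(n_k/2)!}\le\Big(\frac{ev_k}{n_k}\Big)^{n_k/2}\le2^{-25J2^k},$$
where we used $ev_k/n_k\le2^{k-4^k}\le2^{-4^k/2}$. The blocks are independent under $Y$, so $\mathbb EW(Y)\ll2^{-25J}$.

Both $\|P_k\|_1$ and $\|1+W_k\|_1$ are at most
$$\sum_{j\le n_k}\frac{(25J4^k)^j}{j!}\le8^{kn_k}\exp(25J2^{-k}).$$
Since $\sum_kkn_k\le204J$, we get $\|P\|_1,\|W\|_1\le e^{500J}$. By (6), the left side of (5) is at most
$$2^{8J}e^{500J-L}+\mathbb EW(X)+\mathbb EW(Y)\le(2^{8J}+1)e^{500J-L}+2\,\mathbb EW(Y).$$
This proves (5).

**Step 2: smoothing.** Let $\Theta$ be independent of everything else, with density proportional to $(\sin(u/4)/u)^4$. It has finite variance, and its characteristic function vanishes outside $[-1,1]$.

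Consider the joint density of $\big((X_\gamma)_{|\gamma|\le J},\ \tau_X+\Theta/J\big)$ at a point $(\delta,u)$, and the corresponding density for $Y$. By Fourier inversion and (5), their absolute difference, summed over $\delta$, is $O(J2^{-J})$ uniformly in $u$.

Also $|\tau_X|,|\tau_Y|\ll\log L$ by (2), and $\mathbb P(|\Theta|>J)\ll J^{-2}$. Put $\widetilde F_X=F_X+\Theta/J$ and $\widetilde F_Y=F_Y+\Theta/J$. Integrating over $|u|\ll\log L$ gives
$$d_{TV}(\widetilde F_X,\widetilde F_Y)\ll J^{-2}.\tag{7}$$

**Step 3: removing the smoothing.** If $(*)$ holds, then $G-F_X$ has modulus at most $1/L$ at $0$. By (2), its derivative is $O(1/J)$ on $[0,1]$. Thus $\|G-F_X\|\ll1/L$. In the same way, Chebyshev's inequality gives $\|G_\Gamma-F_Y\|\ll1/L$ outside an event of probability $O(L^2/N)$.

We now prove the estimate
$$\mathbb P(d(F)\le\eta)\ll R^4(\eta+1/L)\qquad(\eta\ge0)\tag{8}$$
for four random functions $F$ in turn, using (3).

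* For $F_Y$, it follows from Lemma 5 and the preceding paragraph.
* For $\widetilde F_Y$, condition on $\Theta$ and use $\mathbb E|\Theta|<\infty$.
* For $\widetilde F_X$, use (7).
* For $F_X$, use $\mathbb P(d(F_X)\le\eta)\,\mathbb P(|\Theta|\le1)\le\mathbb P(d(\widetilde F_X)\le\eta+1/J)$.

Condition on $\Theta$ once more. By (3) and (8), we have $Z(G)=Z(F_X)=Z(\widetilde F_X)$ outside an event of probability $\beta+O(R^4/L)$. Likewise $Z(G_\Gamma)=Z(F_Y)=Z(\widetilde F_Y)$ outside an event of probability $O(R^4/L)$. Now (7) completes the proof. ∎

## 4. Proofs of Theorems 1 and 3

Let $\mathfrak g=f_D(e(1/q))$. Then $|\mathfrak g|=\sqrt q$, and $f_D(e(k/q))=\chi(k)\mathfrak g$ for all integers $k$. Partial fractions and $\sum_k\chi(k)=0$ give
$$\frac{f_D(e(u/q))}{e(u)-1}=\frac{\mathfrak g}{2iq}\sum_{k\bmod q}\chi(k)\cot\frac{\pi(u-k)}q=\frac{\mathfrak g}{2\pi i}\sum_{n\in\mathbb Z}\frac{\chi(n)}{u-n}.\tag{9}$$
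So the real zeros of $f_D(e(u/q))$ are those of the last series, together with one additional zero at each integer not coprime to $q$. Put
$$G_K(x)=\sum_{j\in\mathbb Z}\frac{\chi(K+j)}{x-j/b}.$$
Then $Z(G_K)$ counts the zeros in $[K,K+b)$ of the series in (9).

For an odd prime $\ell$, let $\xi_\ell$ be the Legendre symbol with its value at multiples of $\ell$ changed to $1$. This changes each sum in (W) by at most $|S|$.

### Proof of Theorem 1

We may assume $p$ is large. Take $b=1$, $\Gamma=\mathbb Z$ and $R=4$. By Lemma 4, $Z(G_K)$ and $Z(G_{\mathbb Z})$ are bounded.

At a cost of $O(1)$ zeros, we may therefore enlarge the arc so that its endpoints are $p$th roots of unity. It then contains $H\,\mathbb EZ(G_K)+O(1)$ zeros, where $K$ is uniform on $H$ consecutive integers.

Put $L=\frac12\log(H/\sqrt p)$, so that $\log p\le e^{L/2}$. Put $X_j=\xi_p(K+j)$ for $|j|\le N=L^6$. By (W), every nonempty product of the $X_j$ has mean $O(Ne^{-2L}\log p)$. Thus (4) holds.

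Consider the tail $\sum_{|j|>N}\chi(K+j)/j$. By (W) and partial summation, the terms with $|j|>p/2$ contribute $O(p^{-1/2}\log p)$. By (W) with $|S|=2$, the remaining sum has mean square
$$\ll1/N+(\log p)^3e^{-2L}\ll1/N.$$
Also, the probability that $p\mid K+j$ for some $|j|\le N$ is $O(N/H)$. Hence $\beta\ll L^2/N+N/H\ll1/L$.

Proposition 6 now gives $\mathbb EZ(G_K)=\kappa(1)+O(1/L)$. Taking $H=p$ and comparing with (1) shows that $\kappa(1)=\kappa_0$. ∎

### Proof of Theorem 3

**Regularity.** Put $\rho=\varphi(q)/q$ and $b=\lfloor1/\rho\rfloor$, so that $\frac12<b\rho\le1$. Let $K$ be uniform modulo $q$, and put
$$\Gamma=\{j/b:(K+j,q)=1\}.$$
Let $y\ge4$ be a power of two. Each of the intervals $\pm(0,y]$ and $\pm(y,2y]$ contains $b\rho y$ points of $\Gamma$ on average. By (MV), a deviation exceeding $y/4$ has probability $O_k(y^{-k})$ for every $k$.

If $R\ge4$ is a power of two and no such deviation occurs for any power of two $y\ge R$, then $\Gamma$ is $R$-regular. The least such $R$ therefore satisfies $\mathbb ER^k\ll_k1$. Lemma 4 gives
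$$\mathbb EZ(G_K)^2+\mathbb EZ(G_\Gamma)^2\ll\log^2(2b).\tag{10}$$
By (9) and translation invariance,
$$\frac{\mathcal N_D}q=1-\rho+\frac{\mathbb EZ(G_K)}b,\qquad\kappa(q)=1-\rho+\frac{\mathbb EZ(G_\Gamma)}b.\tag{11}$$
The statements about $G_\Gamma$ hold for any modulus, so the function $\kappa$ is bounded. We may therefore assume that $r$ is large. Then all prime factors of $r$ exceed $(\log r)^{40}$ in both cases of the theorem.

Put $L=\frac14\log r$, $q_0=q/r$ and $\rho_0=\varphi(q_0)/q_0$. The odd part of $q$ is squarefree, so $(q_0,r)=1$. Moreover
$$\sum_{\ell\mid r}\frac1\ell\le L^{-39},\qquad\rho_0=\rho\,\big(1+O(L^{-39})\big).\tag{12}$$
Let $\Gamma_0=\{j/b:(K+j,q_0)=1\}$. The argument above shows that $\Gamma_0$ is $R_0$-regular, where $R_0$ depends only on $K\bmod q_0$ and $\mathbb ER_0^k\ll_k1$. It also gives
$$\kappa(q_0)=1-\rho_0+\frac{\mathbb EZ(G_{\Gamma_0})}b,\qquad Z(G_{\Gamma_0})\le M:=C_0R_0\log(bR_0).\tag{13}$$
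If $b>L^2$, then $\mathcal N_D/q$, $\kappa(q)$ and $\kappa(q_0)$ are all $1+O(\log(2b)/b)=1+O(1/L)$, and we are done. So assume $b\le L^2$.

**Correlations.** Condition on $K\bmod q_0$. This fixes $\Gamma_0$. The residues of $K$ modulo the primes $\ell\mid r$ remain independent and uniform. Write $\chi=\chi_0\cdot(\frac\cdot r)$, with $\chi_0$ a real character modulo $q_0$. For $j/b\in\Gamma_0$ with $|j|\le bN\le L^8$, put
$$X_{j/b}=\chi_0(K+j)\prod_{\ell\mid r}\xi_\ell(K+j).$$
These $j$ are distinct modulo each $\ell\mid r$. By (W), the conditional mean of a nonempty product of these signs has modulus at most
$$\prod_{\ell\mid r}\frac{6L^8}{\sqrt\ell}\le r^{-1/4}=e^{-L}.$$
So Proposition 6 applies to the $\Gamma_0$-function $G_K$, with a value of $\beta$ depending on $K\bmod q_0$.

**The tail.** We have $\chi(n)=\mathfrak g^{-1}\sum_a\chi(a)e(an/q)$. For $V\ge1$, Parseval's identity and the standard bound for tails of $\sum_j\sin(j\theta)/j$ give
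$$\mathbb E\Big|\sum_{|j|>V}\frac{\chi(K+j)}j\Big|^2=\frac4q\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\sum_{j>V}\frac{\sin(2\pi aj/q)}j\Big|^2\ll\frac1q\sum_{a\ge1}\min\Big(1,\frac q{aV}\Big)^2\ll\frac1V.$$
Take $V=bN$. By Chebyshev's inequality and (12),
$$\mathbb E\beta\ll bL^2/N+L^8L^{-39}\ll L^{-2}.$$

**Conclusion.** Since $0\le\beta\le1$, Proposition 6 and Cauchy–Schwarz give
$$\big|\mathbb E\min(Z(G_K),M)-\mathbb EZ(G_{\Gamma_0})\big|\ll\mathbb E\big[M(R_0^4/L+\beta)\big]\ll\frac{\log(2b)}L.$$
Let $j_0/b$ be the first point of $\Gamma_0$ in $(R_0,4R_0]$. By Lemma 4, $Z(G_K)\le M$ unless $(K+j_0,r)>1$, an event of probability at most $L^{-39}$. By (10) and Cauchy–Schwarz, we may remove the minimum without changing the error bound. Now (11)–(13) give
$$\mathcal N_D/q=\kappa(q_0)+O(1/L).$$

The same argument applies to the $\Gamma_0$-function $G_\Gamma$, with $X=Y$. In that case (4) is trivial, and the tail has variance $O(b/N)$. We obtain $\kappa(q)=\kappa(q_0)+O(1/L)$. ∎

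## 5. Proof of Theorem 2

In this section $n$ and $k$ run over odd integers $\ge3$, and $m$ runs over odd integers $\ge1$.

### 5.1. Reduction to a quadratic inequality

Substitute $x=(1+y)/2$ in $G_{\mathbb Z}$. Then $\kappa_0$ is the expected number of zeros in $(-1,1)$ of
$$g(y)=\frac{\epsilon_1}{1-y}+\frac{\epsilon_1'}{1+y}+\sum_n\Big(\frac{\epsilon_n}{n-y}+\frac{\epsilon_n'}{n+y}\Big),$$
where all the signs are independent and uniform. The first two derivatives of the sum over $n$ are bounded by $\pi^2/12$ and $\zeta(3)/2$.

If $\epsilon_1=-\epsilon_1'$, then $g$ is therefore strictly monotone and has one zero. If $\epsilon_1=\epsilon_1'=1$, then $g$ is strictly convex and tends to $+\infty$ at both ends. From now on fix $\epsilon_1=\epsilon_1'=1$. By symmetry,
$$\kappa_0=\tfrac12+\mathbb P(\min g\le0).$$

We have $g(y)=A+By+y^2Q(y)$, where
$$A=2+\sum_n\frac{\epsilon_n+\epsilon_n'}n,\qquad B=\sum_n\frac{\epsilon_n-\epsilon_n'}{n^2},$$
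$$Q(y)=\frac2{1-y^2}+\sum_n\frac1{n^2}\Big(\frac{\epsilon_n}{n-y}+\frac{\epsilon_n'}{n+y}\Big).$$
Here $|B|<0.468$. Since $2\sum n^{-3}<0.104$, we have $1.896\le Q(y)\le2.104/(1-y^2)$.

The lower bound for $Q$ gives $\min g\ge A-0.132B^2$. The upper bound, at $y=-B/4$, gives $\min g\le A-0.116B^2$. Hence
$$\mathbb P(A\le0.116B^2)\le\kappa_0-\tfrac12\le\mathbb P(A\le0.132B^2).\tag{14}$$

### 5.2. Linearization

Let $I=\{n:\epsilon_n\ne\epsilon_n'\}$. Given $I$, the variables $A$ and $B$ are independent, because they involve disjoint sets of signs. Let $F_I$ be the conditional distribution function of $A$. Then
$$\mathbb P(A\le\lambda B^2)=\mathbb EF_I(\lambda B^2).$$

Put $s=9+it$. We have $\mathbb E(e^{-sA}\mid I)=e^{-2s}\prod_{n\notin I}\cosh(2s/n)$. Define
$$V_I=\frac{e^{-18}}{2\pi}\int_{\mathbb R}|s|\prod_{n\notin I}|\cosh(2s/n)|\,dt.$$
Whenever $V_I$ is finite, Laplace inversion shows that $F_I$ is twice continuously differentiable, with
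$$|F_I'(u)|,\ |F_I''(u)|\le e^{9u}V_I.\tag{15}$$
We claim that
$$\mathbb EV_I<0.41,\qquad\mathbb E(B^4V_I)<0.41\cdot2.3\cdot10^{-5}.\tag{16}$$

The product in $V_I$ has expectation $\prod_nh_n(t)$, where $h_n(t)=\frac12(1+|\cosh(2s/n)|)\le h_n(0)=\cosh^2(9/n)$. Using $\cosh^2v\le e^{v^2}$ and $\sum_{n\ge11}n^{-2}<0.05$, we get
$$e^{-18}\prod_nh_n(0)\le e^{-13.95}\prod_{n=3,5,7,9}\cosh^2(9/n)<0.0078.$$
Since $|\cosh(a+iv)|^2=\cosh^2a-\sin^2v$, for $n\ge19$ we have
$$\frac{h_n(t)}{h_n(0)}\le1-\frac{\sin^2(2t/n)}{2\cosh(18/n)\,(1+\cosh(18/n))}\le\exp\Big(-\frac{\sin^2(2t/n)}{7.37}\Big).$$

For $t\ge10$, let $n_0$ be the least odd integer $\ge\max(19,4t/\pi)$. Then $20/19\le2t/n_0\le\pi/2$, and comparison with an integral gives
$$\sum_{n\ge n_0}\sin^2\frac{2t}n\ge t\int_0^{20/19}\frac{\sin^2v}{v^2}\,dv\ge t\int_0^{20/19}\Big(1-\frac{v^2}3\Big)dv>0.923\,t.$$
So $\prod_nh_n(t)/h_n(0)\le e^{-|t|/8}$ for $|t|\ge10$. Consequently
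$$\mathbb EV_I\le\frac{0.0078}\pi\Big(\int_0^{10}\sqrt{81+t^2}\,dt+\int_{10}^\infty(t+3.5)e^{-t/8}dt\Big)<\frac{0.0078\,(113+50)}\pi<0.41.$$

Next put $w_n=4/n^4$. Then
$$\mathbb E(B^4\mid I)=\sum_{n\in I}w_n^2+3\sum_{\substack{n,k\in I\\n\ne k}}w_nw_k.$$
Inserting the indicator of $n\in I$ multiplies the expected product by $1/(2h_n(t))$. This is at most $\theta_n:=1/(1+\sinh(18/n))$. Evaluating $\theta_3,\dots,\theta_9$, and using $\theta_n\le1$ otherwise, gives
$$\sum w_n^2\theta_n<1.48\cdot10^{-5},\qquad\sum w_n\theta_n<1.59\cdot10^{-3}.$$
Thus $\sum w_n^2\theta_n+3(\sum w_n\theta_n)^2<2.3\cdot10^{-5}$, which proves (16).

Put $\mu(u)=\mathbb E(B^2F_I'(u))$, $a_0=\mathbb P(A\le0)$ and $a_1=\mu(0)$. For $0\le\lambda\le0.132$ we have $e^{9\lambda B^2}<1.3$. Taylor's theorem, (15) and (16) give
$$\big|\mathbb P(A\le\lambda B^2)-a_0-\lambda a_1\big|\le\frac{0.132^2}2\cdot1.3\cdot\mathbb E(B^4V_I)<1.1\cdot10^{-7}.\tag{17}$$

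### 5.3. Evaluation of $a_0$ and $a_1$

At $t=\pi m/6$, the transforms $\mathbb Ee^{it(A-2)}$ and $\mathbb E(B^2e^{it(A-2)})$ equal, respectively,
$$\alpha_m=\prod_n\cos^2\frac{\pi m}{6n},\qquad\beta_m=\sum_n\frac2{n^4}\prod_{k\ne n}\cos^2\frac{\pi m}{6k}.$$
The Fourier series of the square wave of period $12$ gives the first formula below. Poisson summation applied to $\sum_{j\in\mathbb Z}(-1)^j\mu(6j)$ gives the second:
$$a_0=\frac12-\frac2\pi\sum_m\frac{\alpha_m}m\sin\frac{\pi m}3+E_0,\qquad a_1=\frac13\sum_m\beta_m\cos\frac{\pi m}3+E_1.\tag{18}$$
Here $|E_0|\le\mathbb P(|A|\ge6)$ and $|E_1|\le\sum_{j\ne0}\mu(6j)$.

The density of $A$ and the function $\mu$ are symmetric about $2$. By (15) and (16), they are at most $0.41e^{9u}$ and $0.1e^{9u}$ respectively. Hence $|E_0|,|E_1|<2\cdot10^{-9}$.

The following values are in units of $10^{-8}$, each with error less than one unit.

| $m$ | $\alpha_m$ | $\beta_m$ | $m$ | $\alpha_m$ | $\beta_m$ |
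|---|---:|---:|---|---:|---:|
| 1 | 93776533 | 2828800 | 15 | 0 | 769 |
| 3 | 55290024 | 2100024 | 17 | 1743 | 193 |
| 5 | 17490272 | 1148418 | 19 | 376 | 32 |
| 7 | 2081000 | 455111 | 21 | 0 | 4 |
| 9 | 0 | 127526 | 23 | 9 | 1 |
| 11 | 106841 | 24904 | 25 | 1 | 0 |
| 13 | 27971 | 3844 | 27, 29 | 0 | 0 |

To reproduce the table, evaluate the factors with $n\le11$ directly. For the others, use the Maclaurin series of $-\log\cos^2v$ and $\sec^2v$, together with $\sum_nn^{-2j}=(1-4^{-j})\zeta(2j)-1$.

As an arithmetical check, not used in the proof, the square-wave formula centred at $2$ predicts that $\sum(-1)^{(m-1)/2}\alpha_m/m$ is very close to $\pi/4=0.78539816$. It predicts $\frac\pi2(\frac{\pi^4}{96}-1)=0.02305620$ for the same sum with $\beta_m$. The table gives $0.78539815$ and $0.02305620$.

It remains to bound the terms with $m\ge31$. For $m\ge25$, put
$$\Pi_m=\prod_{3n>m}\cos^2\frac{\pi m}{6n}.$$
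Clearly $\alpha_m\le\Pi_m$. When $3n>m$ we have $\cos\frac{\pi m}{6n}\ge1-\frac m{3n}\ge\frac2{3n}$, and so
$$\beta_m\le2\Pi_m\Big(\sum_nn^{-4}+\frac94\sum_{n\ge9}n^{-2}\Big)<\frac{\Pi_m}3.$$
If $3\mid m$, the factor with index $m/3$ vanishes, and then $\beta_m\le2(3/m)^4\Pi_m$.

Let $n_1$ be the least odd integer exceeding $m/3$. Compare the factor with index $n$ in $\Pi_m$ with the factor with index $n+2$ in $\Pi_{m+6}$. Since $-\log\cos^2v-v^2$ increases on $[0,\pi/2)$,
$$\log\frac{\Pi_m}{\Pi_{m+6}}\ge\frac{\pi^2}{36}\sum_{n\ge n_1}\Big(\frac{(m+6)^2}{(n+2)^2}-\frac{m^2}{n^2}\Big)\ge\frac{\pi^2}{36}\Big(\frac{6m+18}{n_1+2}-9\Big)>\log3.$$
The last step uses $n_1+2\le(m+12)/3$ and $m\ge25$.

Direct evaluation gives $\Pi_{25},\Pi_{29}<10^{-6}$ and $\Pi_{27}<10^{-5}$. So the terms with $m\ge31$ contribute less than $1.8\cdot10^{-8}$ to $a_0$, and less than $6\cdot10^{-8}$ to $a_1$.

Substituting the table in (18) gives $671.784\cdot10^{-6}$ and $7.762\cdot10^{-6}$. The errors in the table change these by at most $10^{-8}$ and $4\cdot10^{-8}$. Altogether,
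$$671.75<10^6a_0<671.82,\qquad7.6<10^6a_1<7.9 .$$
Finally, (14) and (17) give
$$10^6\big(\kappa_0-\tfrac12\big)>671.75+0.116\cdot7.6-0.11>672.5,$$
$$10^6\big(\kappa_0-\tfrac12\big)<671.82+0.132\cdot7.9+0.11<673.$$
This proves Theorem 2. ∎
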